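\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\sub}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{Distinct degrees from random thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Graphs whose homogeneous sets have only logarithmic size are known
to resemble random graphs in many ways. For example, Jenssen, Keevash,
Long and Yepremyan proved that every such graph on $N$ vertices has
an induced subgraph with $\Omega(N^{2/3})$ distinct degrees.
We give a short proof of this theorem. A single first moment
calculation shows that if the neighbourhoods of $k$ vertices pairwise
differ in at least $3k^{3/2}$ places, then some induced subgraph
has at least $k/11$ distinct degrees.

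The same calculation also shortens the proof of their exact result
for graphs with large homogeneous sets, and extends its range.
\end{abstract}

\section{Introduction}

It has long been expected that graphs which are nearly extremal
for Ramsey's theorem must look random. Write $\hom(G)$ for the size
of a largest {\em homogeneous} set (a clique or an independent set)
in a graph $G$. By results of Erd\H{o}s and Szekeres \cite{ESR} and
Erd\H{o}s \cite{E}, the least value of $\hom(G)$ over $N$-vertex graphs
has order $\log N$, and we call $G$ {\em $C$-Ramsey} if
$\hom(G)<C\log N$. Like the random graph $G_{N,1/2}$, these graphs have
density bounded away from $0$ and $1$ (Erd\H{o}s and Szemer\'edi
\cite{ES}), contain all small graphs as induced subgraphs
(Pr\"omel and R\"odl \cite{PR}), and induce subgraphs of quadratically
many sizes (Kwan and Sudakov \cite{KS}).

Our subject is the parameter
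\[ f(G) := \max_{S \sub V(G)} \big|\{ d_{G[S]}(v) : v \in S\}\big|. \]
Answering a question of Erd\H{o}s, Faudree and S\'os (see \cite{EFS}),
Bukh and Sudakov \cite{BS} proved that $f(G)=\Omega_C(N^{1/2})$ for
$C$-Ramsey graphs. They also showed that $f(G_{N,1/2})=O(N^{2/3})$
with high probability. The gap was closed by Jenssen, Keevash, Long
and Yepremyan, and our purpose is to give a simpler proof of
their theorem.

\begin{thm}[\cite{JKLY}] \label{thm:ramsey}
Every $C$-Ramsey graph $G$ on $N$ vertices has $f(G)=\Omega_C(N^{2/3})$.
\end{thm}

As in \cite{BS,JKLY}, the Ramsey property is used only to find vertices
with very different neighbourhoods. We say that $v$ {\em distinguishes}
$u$ and $u'$ if $v \in N(u) \triangle N(u')$, and we call
$\rho(u,u') = |N(u) \triangle N(u')|$ the {\em distance} between $u$
and $u'$. Distances and diameters always refer to $\rho$, which
satisfies the triangle inequality. A set of vertices is
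{\em $D$-diverse} if any two of its members are at distance at least $D$.

\begin{thm} \label{thm:diverse}
If a graph $G$ has a $3k^{3/2}$-diverse set of size $k$
then $f(G) \ge k/11$.
\end{thm}

This contains \cite[Theorem 2]{JKLY}, which concerns $\delta N$-diverse
sets for fixed $\delta>0$; see \eqref{eq:delta} below.
For general $k$ and $N$, Long and Ploscaru \cite{LP1,LP2} obtained
such a bound up to logarithmic factors.

The proof in \cite{JKLY} has two stages. The first uses random weights
on the diverse set to construct vertex probabilities under which many
{\em expected} degrees are well separated. These probabilities must be
truncated, and the vertices badly affected by truncation discarded.
The second stage passes from expected to actual degrees, using
concentration and a biased Erd\H{o}s--Littlewood--Offord inequality.
Each stage ends with Tur\'an's theorem. The arguments in \cite{LP1,LP2}
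also go through expected degrees.

We keep two ideas from \cite{JKLY}: the random weights (in the unsigned
form used in \cite{LP1,LP2}), and conditioning on all but one of them.
The new point is that if vertices are selected by comparison with random
thresholds, then the {\em actual} difference of two degrees is monotone
in the remaining weight. The degrees are equal only if this weight has
one prescribed rank in a list of independent random variables, and the
chance of that is bounded by a double count. Thus there is no need
for separated expected degrees, truncation, concentration or
Littlewood--Offord theory.

Our estimate is also useful when $\hom(G)$ is large.
Narayanan and Tomon \cite{NT} conjectured that Tur\'an graphs
are then extremal, in the sense of the next theorem.
This was proved in \cite{JKLY} for $n=\Omega(k^9)$.

\begin{thm} \label{thm:exact}
Let $k,n$ be positive integers with $n \ge 2^{21}k^8$.
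Every graph $G$ with more than $(k-1)(n-1)$ vertices
has $f(G) \ge k$ or $\hom(G) \ge n$.
\end{thm}

Section \ref{sec:ramsey} contains the whole proof of Theorems
\ref{thm:ramsey} and \ref{thm:diverse}; the only result it quotes is the
Erd\H{o}s--Szemer\'edi density theorem. The separate application to
Theorem \ref{thm:exact} is in Section \ref{sec:exact},
and we close with two remarks.

\section{Distinct degrees in Ramsey graphs} \label{sec:ramsey}

We first construct a random induced subgraph in which distant vertices
seldom have equal degrees. We then recall why Ramsey graphs have large
diverse sets, and in the last subsection we put these facts together.

\subsection{Random thresholds}

The following lemma is the heart of the paper.

\begin{lem} \label{lem:main}
Let $U$ and $V$ be disjoint vertex sets in a graph $G$, with $|U|=k$.
There is a random set $W \sub V$ such that, whenever $u,u' \in U$
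are distinguished by at least $D>0$ vertices of $V$,
\[ \mb{P}\big( d_{G[U \cup W]}(u) = d_{G[U \cup W]}(u') \big)
 \le \frac{20\sqrt{k}}{D}. \]
\end{lem}

We will give each vertex of $U$ a random weight, and put $v \in V$ into
$W$ if the total weight of its neighbours exceeds a random threshold
of order $\sqrt{k}$. As the weight of $u$ increases, the vertices of
$N(u) \sm N(u')$ enter $W$ one by one, and each arrival raises
$d(u)-d(u')$ by one. So the two degrees can agree during only one gap
between consecutive arrivals. The next proposition, a variant of the
familiar fact that ranks in an i.i.d.\ continuous sample are uniform,
bounds the chance of landing in that gap. (For other uses of monotone
processes to bound point probabilities, see \cite{FKS}.)

\begin{prop} \label{prop:rank}
Let $t,T_1,\dots,T_m$ be independent real random variables, where $t$
is uniform on $[-1,1]$ and each $T_i$ has a density that is at least
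$p_i>0$ on $[-1,1]$. For any integer $j$, the probability $q$ that
exactly $j$ of the $T_i$ are less than $t$ is at most $1/\sum_i p_i$.
\end{prop}

\begin{proof}
Let $q(x)$ be the probability that exactly $j$ of $T_1,\dots,T_m$
are less than $x$, and let $A_i$ be the event that exactly $j-1$ or $j$
of $(T_\ell)_{\ell \ne i}$ are less than $T_i$. Deleting one variable
from the list lowers the number below $x$ by $0$ or $1$, so by
independence $\mb{P}(A_i \mid T_i=x) \ge q(x)$. Hence
$\mb{P}(A_i) \ge p_i \int_{-1}^1 q(x)\,dx = 2p_i q$.
Almost surely the $T_i$ are distinct, and then at most two of the $A_i$
occur. Therefore $2 \ge \sum_i \mb{P}(A_i) \ge 2q \sum_i p_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Take independent random variables $(t_w)_{w \in U}$ and
$(\xi_v)_{v \in V}$, where each $t_w$ is uniform on $[-1,1]$ and each
$\xi_v$ has the Cauchy density $\phi(x) = \frac{\sqrt{k}}{\pi(k+x^2)}$.
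(We choose this density because $1/\phi$ is quadratic.) Let
\[ W = \Big\{ v \in V : \ \xi_v < \sum_{w \in N(v) \cap U} t_w \Big\}. \]
Given $u$ and $u'$, let $M = V \cap (N(u) \sm N(u'))$ and
$M' = V \cap (N(u') \sm N(u))$. By symmetry we may assume $|M| \ge D/2$.
The degrees of $u$ and $u'$ in $G[U \cup W]$ are equal if and only if
\begin{equation} \label{eq:tie}
 |W \cap M| = |W \cap M'| + d_{G[U]}(u') - d_{G[U]}(u).
\end{equation}

Condition on all the variables except $t_u$ and $(\xi_v)_{v \in M}$.
This fixes the right side of \eqref{eq:tie}, as $u$ has no neighbour
in $M'$. For each $v \in M$ it also fixes the sum $s_v$ of $t_w$ over
the neighbours $w$ of $v$ in $U \sm \{u\}$. We have $v \in W$ exactly when
$T_v := \xi_v - s_v$ is less than $t_u$, and the conditional density
of $T_v$ at $x \in [-1,1]$ is
\[ \phi(x+s_v) \ge p_v := \frac{\sqrt{k}}{\pi(k+2+2s_v^2)}. \]
By Proposition \ref{prop:rank} and the Cauchy--Schwarz inequality,
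the conditional probability of \eqref{eq:tie} is at most
\[ \frac{1}{\sum_{v \in M} p_v}
 \le \frac{1}{|M|^2} \sum_{v \in M} \frac{1}{p_v}
 = \frac{\pi}{|M|^2\sqrt{k}} \sum_{v \in M} (k+2+2s_v^2). \]
Each $s_v$ is a sum of at most $k-1$ independent variables of mean zero
with values in $[-1,1]$, so $\mb{E} s_v^2 \le k-1$. Taking expectations,
\eqref{eq:tie} has probability at most
$3\pi\sqrt{k}/|M| \le 20\sqrt{k}/D$.
\end{proof}

\subsection{Diversity in Ramsey graphs}

The next lemma is due in essence to Bukh and Sudakov
\cite[Lemma 2.2]{BS}; in \cite{JKLY} it is deduced from
\cite[Lemmas 3 and 4]{KS}. For completeness we include a proof,
which is the argument of \cite{BS,KS} cut down to the case we need.

\begin{lem} \label{lem:diverse}
For every $C>0$ there is $\delta>0$ such that, for large $N$, every
$N$-vertex $C$-Ramsey graph $G$ has a $\delta N$-diverse set
of size at least $N^{2/3}$.
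\end{lem}

It rests on the density theorem mentioned in the introduction.

\begin{thm}[Erd\H{o}s and Szemer\'edi \cite{ES}] \label{thm:ES}
For every $C>0$ there is $\eps(C)>0$ such that every sufficiently large
$C$-Ramsey graph has edge density between $\eps(C)$ and $1-\eps(C)$.
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:diverse}]
Fix an integer $r>2/\eps(4C)$, and let $\delta = 4^{-2r}/r$ and
$s = \lceil N^{1/4} \rceil$. Let $U$ be a maximal $\delta N$-diverse set,
and suppose that $|U|<N^{2/3}$.

We claim that any set $X$ of at least $4r\delta N$ vertices contains
disjoint sets $S$ and $X'$, with $|S|=s$ and $|X'| \ge |X|/4$, such that
in one of $G$ and its complement every vertex of $X'$ has at most $s/r$
neighbours in $S$. Indeed, every vertex is within distance $\delta N$
of some member of $U$, so by the pigeonhole principle there are $u \in U$
and a set $S \sub X$ of $s$ vertices within distance $\delta N$ of $u$.
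By double counting, at most $r\delta N \le |X|/4$ vertices distinguish $u$
from more than $s/r$ members of $S$. Removing these vertices and $S$
from $X$ leaves at least $|X|/2$ vertices. Split them according to
whether they lie in $N(u)$, and take $X'$ to be the larger part.
This proves the claim.

Starting from $X=V(G)$ and replacing $X$ by $X'$ each time, we can apply
the claim $2r$ times. After complementing $G$ if necessary, we obtain
disjoint $s$-sets $S_1,\dots,S_r$ with at most $s^2/r$ edges between
any two. Their union spans at most
$r\binom{s}{2} + \binom{r}{2}\frac{s^2}{r} \le \frac{2}{r}\binom{rs}{2}$
edges. However, it has at least $N^{1/4}$ vertices, so it induces
a $4C$-Ramsey graph. This contradicts Theorem \ref{thm:ES}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:ramsey} and \ref{thm:diverse}}

For Theorem \ref{thm:diverse}, apply Lemma \ref{lem:main} to the given
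diverse set $U$ and $V=V(G) \sm U$. Any two members of $U$ are
distinguished by at least $3k^{3/2}-k \ge 2k^{3/2}$ vertices of $V$,
so they have equal degrees in $G[U \cup W]$ with probability at most $10/k$.
Let $n_d$ be the number of members of $U$ with degree $d$ in this graph.
Then $\mb{E} \sum_d n_d^2 \le k + k(k-1) \cdot 10/k \le 11k$, so we can
fix $W$ with $\sum_d n_d^2 \le 11k$. At most $f(G)$ of the $n_d$
are non-zero, and hence
\[ k^2 = \Big( \sum_d n_d \Big)^2 \le f(G) \sum_d n_d^2 \le 11k f(G). \]
This proves Theorem \ref{thm:diverse}.

Now suppose that an $N$-vertex graph $G$ has a $\delta N$-diverse set
of size at least $N^{2/3}$, where $0<\delta \le 1$. Applying
Theorem \ref{thm:diverse} to a subset of size
$k = \lfloor (\delta N/3)^{2/3} \rfloor$, we find
\begin{equation} \label{eq:delta}
 f(G) \ge \max\Big\{1,\frac{k}{11}\Big\} \ge \frac{k+1}{12}
 \ge \frac{(\delta N)^{2/3}}{25}.
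\end{equation}
With Lemma \ref{lem:diverse}, this gives Theorem \ref{thm:ramsey}
for large $N$. For bounded $N$ it is enough that $f(G) \ge 1$. \qed

\section{Optimal homogeneous sets} \label{sec:exact}

We turn to Theorem \ref{thm:exact}. The outline follows
\cite[Section 3]{JKLY}: we group the vertices into classes with similar
neighbourhoods, use stars to create distinct degrees within each class,
and use randomness to separate the classes. Since Lemma \ref{lem:main}
needs no structure beyond distance, we can dispense with the
non-degenerate blowups and control graphs used there.

Throughout this section we put $h=n-1$, and suppose for a contradiction
that $G$ has $N>(k-1)h$ vertices, $f(G)<k$ and $\hom(G) \le h$. We set
\[ L=11k, \qquad D=220k^2, \qquad T=280k^3, \qquad \Delta=5500k^4, \]
so that $D/2 \ge 3L^{3/2}$, $\Delta \ge L(D+T)$ and $h > 2\Delta k^2L^2$.

\subsection{Approximate structure}

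By Theorem \ref{thm:diverse}, a maximal $(D/2)$-diverse set has fewer
than $L$ members. Assigning each vertex to a nearest member divides $V(G)$
into fewer than $L$ {\em clusters} of diameter at most $D$.
Link two clusters if some vertex of one is within distance $T$ of some
vertex of the other, and call the union of the clusters in a connected
component a {\em class}. Each class has diameter at most $\Delta$,
and vertices in different classes are at distance more than $T$.
We call a class {\em large} if it has more than $h$ vertices.
The following is a version of \cite[Lemma 9]{JKLY}.

\begin{lem} \label{lem:structure}
If $x$ lies in a large class $X$, and $Y$ is any class, then
one of $Y \cap N(x)$ and $Y \sm N(x)$ has fewer than $2\Delta$ elements.
\end{lem}

\begin{proof}
Otherwise, take $P \sub Y \cap N(x)$ and $Q \sub Y \sm N(x)$, both of size
$2\Delta$. Each $x' \in X$ has
$|N(x') \cap P| - |N(x') \cap Q| \ge 2\Delta - \rho(x,x') \ge \Delta$.
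Summing over $x'$, and then pairing the vertices of $P$ with those of $Q$,
gives
\[ \Delta|X| \le \sum_{y \in P} |N(y) \cap X| - \sum_{y \in Q} |N(y) \cap X|
 \le 2\Delta^2, \]
which is impossible as $|X|>h$.
\end{proof}

For such $x$ and $Y$, let $E(x,Y)$ be one of these two sets that has fewer
than $2\Delta$ elements. When $Y=X$, the same alternative is chosen for
all $x \in X$, as otherwise $X$ would have diameter more than
$|X|-4\Delta > \Delta$. So there is a graph $F_X$, equal to $G[X]$ or
its complement, in which the neighbourhood of each $x$ is
$E(x,X) \sm \{x\}$. For the classes that are not large we let $F_X=G[X]$,
and we write $F$ for the disjoint union of all the $F_X$.

\subsection{Stars}

We now find $k$ vertices whose degrees are distinct within each class.

\begin{lem} \label{lem:stars}
There is a set $U$ of at most $k^2$ vertices, containing distinct
vertices $a_1,\dots,a_k$, with the following property.
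If $j<i$ and $a_j,a_i$ lie in the same class, then they have different
degrees in $G[U]$; if also $i<k$, then they lie in the same cluster.
\end{lem}

\begin{proof}
For any class $X$ and integer $j \ge 0$, greedy colouring splits the
vertices of $X$ with $F$-degree less than $j$ into $j$ homogeneous sets.
So at least $|X|-jh$ vertices of $X$ have $F$-degree at least $j$.

The non-negative integers $\lceil |X|/h - 1/L \rceil$ have sum greater
than $N/h-1>k-2$. Decrease them to non-negative integers $k_X$ with sum
$k-1$. If $k_X \ge 1$ then $|X|-(k_X-1)h > h/L$, so some cluster in $X$
contains a set $Y_X$ of more than $h/L^2$ vertices with $F$-degree
at least $k_X-1$. Form a list $X_1,\dots,X_{k-1}$ in which each class $X$
appears $k_X$ times. As $N>(k-1)h$, we can append a class $X_k$ with
$|X_k|>k_{X_k}h$. Let $r_i = |\{j<i : X_j=X_i\}|$. Then $|X_i|>r_ih$
for all $i$, so every class that is listed more than once is large.

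For $i=k,k-1,\dots,1$ in turn, we choose $a_i \in X_i$ and a set $B_i$
of $r_i$ of its $F$-neighbours. We take $a_k$ to be any vertex of $X_k$
with $F$-degree at least $r_k$. For $i<k$ we take $a_i \in Y_{X_i}$,
avoiding $\{x\} \cup E(x,X_i)$ for every previously chosen vertex $x$
that lies in a large class. This is possible, as $r_i \le k_{X_i}-1$ and
we avoid at most $2\Delta k^2 < h/L^2$ vertices. The stars
$\{a_i\} \cup B_i$ are disjoint, because $a_i$ is neither equal nor
$F$-adjacent to a previously chosen vertex of its class.

Start with $U=\{a_1,\dots,a_k\}$. For $i=1,\dots,k$ in turn, we add
a subset of $B_i$ to $U$ so that any two of $a_1,\dots,a_i$ in the same
class have different degrees in $G[U]$. To see that this can be done,
note that $a_j \notin E(b,X_j)$ and $a_i \in E(b,X_i)$ for all
$b \in B_i$ and $j<i$. So adding $b$ preserves the degree difference of
any two of $a_1,\dots,a_{i-1}$ in the same class. On the other hand,
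if $j<i$ and $X_j=X_i$, then adding $b$ changes
$d_{G[U]}(a_i)-d_{G[U]}(a_j)$ by $1$ when $F_{X_i}=G[X_i]$, and by $-1$
otherwise. Each of these $r_i$ indices $j$ therefore forbids at most one
of the $r_i+1$ possible sizes of the subset, and some size remains.
Finally, $|U| \le \sum_i (r_i+1) \le k^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

Take $U$ and $a_1,\dots,a_k$ from Lemma \ref{lem:stars}.
Delete from $V(G) \sm U$ every vertex that distinguishes two of
$a_1,\dots,a_{k-1}$ in the same class. Comparing each of these $a_i$ with
the first one in its class, we see that at most $kD$ vertices are deleted.
Next, if $a_k$ shares its class with some $a_j$, where $j<k$, consider
the remaining vertices that distinguish $a_k$ and $a_j$. This set does
not depend on $j$, and we delete it too if it has fewer than $20k^3$
elements. Let $V$ be the set that is left.

At most $k^2+kD+20k^3 \le T-20k^3$ vertices of $G$ lie outside $V$.
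So any two of $a_1,\dots,a_k$ either lie in the same class and have the
same neighbours in $V$, or are distinguished by at least $20k^3$ vertices
of $V$. Choose $W \sub V$ by Lemma \ref{lem:main}. In $G[U \cup W]$,
a pair of the first kind always has different degrees, and a pair of the
second kind has equal degrees with probability at most
$20\sqrt{|U|}/(20k^3) \le k^{-2}$. By the union bound, some $W$ gives
$a_1,\dots,a_k$ distinct degrees, contradicting $f(G)<k$. \qed

\section{Concluding remarks}

The size of $U$ enters the proof of Lemma \ref{lem:main} only through
the bound on $\mb{E}s_v^2$. If every vertex of $V$ has at most $d \ge 1$
neighbours in $U$, then the same proof, with $d$ in place of $k$ in the
density $\phi$, gives the bound $20\sqrt{d}/D$. If moreover any two members
of $U$ are distinguished by at least $D$ vertices of $V$, then counting
pairs as in the proof of Theorem \ref{thm:diverse} gives
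\[ f(G) \ge \frac{|U|}{1+20|U|\sqrt{d}/D}. \]
For disjoint $U$ and $V$, this is \cite[Theorem 1.5]{LP2}
without its loss of a factor $\log^2|U|$.

Long and Ploscaru \cite{LP1,LP2} determined the least possible value of
$f(G)$, up to a factor $N^{o(1)}$, throughout the range of $\hom(G)$.
It would be interesting to know whether random thresholds can reduce
this error, and in particular whether they help with the conjecture
from \cite{NT} that $f(G)=\Omega(N/\hom(G))$ whenever
$\hom(G) \ge N^{1/2}$.

\begin{thebibliography}{99}

\bibitem{BS} B. Bukh and B. Sudakov,
Induced subgraphs of Ramsey graphs with many distinct degrees,
{\em J. Combin. Theory Ser. B} 97 (2007), 612--619.

\bibitem{E} P. Erd\H{o}s,
Some remarks on the theory of graphs,
{\em Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{EFS} P. Erd\H{o}s,
Some of my favourite problems in various branches of combinatorics,
{\em Matematiche (Catania)} 47 (1992), 231--240.

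\bibitem{ESR} P. Erd\H{o}s and G. Szekeres,
A combinatorial problem in geometry,
{\em Compositio Math.} 2 (1935), 463--470.

\bibitem{ES} P. Erd\H{o}s and A. Szemer\'edi,
On a Ramsey type theorem,
{\em Period. Math. Hungar.} 2 (1972), 295--299.

\bibitem{FKS} J. Fox, M. Kwan and L. Sauermann,
Combinatorial anti-concentration inequalities, with applications,
arXiv:1905.12142.

\bibitem{JKLY} M. Jenssen, P. Keevash, E. Long and L. Yepremyan,
Distinct degrees in induced subgraphs,
{\em Proc. Amer. Math. Soc.} 148 (2020), 3835--3846; arXiv:1910.01361.

\bibitem{KS} M. Kwan and B. Sudakov,
Ramsey graphs induce subgraphs of quadratically many sizes,
arXiv:1711.02937.

\bibitem{LP1} E. Long and L. Ploscaru,
Distinct degrees and homogeneous sets,
{\em J. Combin. Theory Ser. B} 159 (2023), 61--100.

\bibitem{LP2} E. Long and L. Ploscaru,
Distinct degrees and homogeneous sets II,
arXiv:2409.14134.

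\bibitem{NT} B. Narayanan and I. Tomon,
Induced subgraphs with many distinct degrees,
{\em Combin. Probab. Comput.} 27 (2018), 110--123.

\bibitem{PR} H. J. Pr\"omel and V. R\"odl,
Non-Ramsey graphs are $c\log n$-universal,
{\em J. Combin. Theory Ser. A} 88 (1999), 379--384.

\end{thebibliography}

\end{document}
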